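\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionU}{Assumption U}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
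\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[Quasilinear PDEs with distributional data]{Quasilinear PDEs with distributional data: the exact range of well-posedness in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence, uniqueness and stability of global weak solutions to $\partial_tu=\Div(a(t,x,u)\nabla u)$, where $a$ is bounded, uniformly elliptic, measurable in $(t,x)$ and Lipschitz in $u$. The data have arbitrary size and range over a space containing $\L^\infty$, $\BMO$ and the largest critical space $\dot\B^0_{\infty,\infty}$. In dimension $n\geq2$, uniqueness holds for all such equations and all data in $\B^\sigma_{p,q}$ if and only if $\sigma>0$, or $\sigma=0$ and $(p,q)\neq(1,\infty)$.
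\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq1$. Our subject is the scalar Cauchy problem
\begin{equation}\label{QL}\tag{QL}
\partial_tu-\Div(a(t,x,u)\nabla u)=0,\qquad u(0)=u_0,
\end{equation}
on $(0,\infty)\times\R^n$. Auscher and Bechtel \cite[Thm.~1.4]{AB} proved that it is globally well-posed when $u_0$ is bounded and uniformly continuous and $a$ is, locally in $t$ and $u$, elliptic, uniformly continuous and Lipschitz in $u$. They asked about uniqueness for data in $\L^\infty$ and about existence for data in $\VMO$. We let $u_0$ be a tempered distribution and determine how rough it may be. Since solutions are now unbounded, the conditions on $a$ are uniform in the last variable. No continuity in $(t,x)$ is required.

\begin{assumptionU}
The function $a\colon[0,\infty)\times\R^n\times\R\to\R^{n\times n}$ is measurable, and there are constants $0<\lambda\leq1\leq\Lambda$ and $L\geq0$ such that, for all values of the arguments:
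\begin{enumerate}[\normalfont(1)]
\item (Ellipticity) $a(t,x,y)\xi\cdot\xi\geq\lambda|\xi|^2$.
\item (Boundedness) $|a(t,x,y)|\leq\Lambda$.
\item (Lipschitz condition) $|a(t,x,y)-a(t,x,y')|\leq L|y-y'|$.
\end{enumerate}
\end{assumptionU}

We measure the datum through its heat extension. Put
\[
D(t,x)\coloneqq\sqrt t\,|\nabla\e^{t\Delta}u_0(x)|,\qquad \|u_0\|_*\coloneqq\sup_{t>0}\|D(t)\|_\infty .
\]
The distributions with $\|u_0\|_*<\infty$ form the space $\dot\B^0_{\infty,\infty}$. It is the largest critical space for \eqref{QL}: a seminorm that is invariant under translations and dilations and controls $|\nabla\e^\Delta u_0(0)|$ also controls $\|u_0\|_*$. Our class of data is larger still.

\begin{definition}[Admissible data]
We say that $u_0\in\mathcal S'(\R^n)$ is \emph{admissible} if
\begin{equation}\label{adm}
\lim_{M\to\infty}\ \sup_{0<t\leq1}\int_{\R^n}(D(t,x)-M)_+\d x=0 .
\end{equation}
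\end{definition}

\begin{example}[Unbounded data and distributions]
By Lemma~\ref{lem:examples}, any finite sum of elements of $\dot\B^0_{\infty,\infty}\supseteq\BMO$, of $\L^p$ with $1\leq p\leq\infty$, and of $\B^0_{p,q}$ with $(p,q)\neq(1,\infty)$ is admissible. This covers $\log|x|$, as well as $\sum_{k\geq0}\sin(2^kx_1)$, which is not a measure. The Dirac mass $\delta_0\in\B^0_{1,\infty}$ is not admissible.
\end{example}

A growth condition is needed for uniqueness already for the heat equation. The following one does not depend on the datum, and all bounded solutions satisfy it.

\begin{definition}[Moderate solutions]\label{def:sol}
Let $T\in(0,\infty]$. A \emph{weak solution} of the equation in \eqref{QL} on $(0,T)$ is a distributional solution with $u,\nabla u\in\L^2_\loc((0,T)\times\R^n)$. It is a \emph{moderate solution} to \eqref{QL} if $u(t)\to u_0$ in $\mathcal D'(\R^n)$ as $t\to0$ and
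\[
\sup_{0<t\leq T'}t^\eps\int_{\R^n}|u(t,x)|\,\e^{-|x|}\d x<\infty\qquad\text{for all }\eps>0\text{ and }T'<T .
\]
\end{definition}

Weak solutions are continuous by Nash's theorem, so $u(t)$ is defined for every $t\in(0,T)$. For a bounded interval $I$, we write
\[
[F]_I(x)\coloneqq\bigg(\int_I\fint_{\B(x,\sqrt{|I|})}|F(s,y)|^2\d y\d s\bigg)^{1/2}.
\]
We can now state the main theorem.

\begin{theorem}[Well-posedness for admissible data]\label{thm:main}
Let $a$ satisfy Assumption~U and let $u_0$ be admissible.
\begin{itemize}[leftmargin=*]
\item (Existence and Uniqueness) Problem \eqref{QL} has a global moderate solution $u$. Every moderate solution on an interval $(0,T)$ is the restriction of $u$.
\item (Regularity) With $C=C(n,\lambda,\Lambda)$, for all $t>0$ and $p\in[1,\infty]$,
\begin{equation}\label{reg}
\|u(t)-\e^{t\Delta}u_0\|_p+\big\|[\nabla u]_{(t/2,t)}\big\|_p\leq C\sup_{0<s\leq t}\|D(s)\|_p .
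\end{equation}
If $u_0\in\BMO$, then $u$ satisfies the Carleson measure estimate
\begin{equation}\label{carleson}
\sup_{t>0}\big\|[\nabla u]_{(0,t)}\big\|_\infty\leq C\|u_0\|_{\BMO}.
\end{equation}
If $\|u_0\|_*<\infty$, $T<\infty$ and $a$ is uniformly continuous on $[0,T]\times\R^n\times\R$, then
\begin{equation}\label{Zq}
\sup_{x\in\R^n}\sup_{0<t<T}\fint_{t/2}^t\fint_{\B(x,\sqrt t)}|s^{1/2}\nabla u(s,y)|^q\d y\d s<\infty,\qquad 1<q<\infty .
\end{equation}
\item (Stability) Let $v$ be the solution with another admissible datum $v_0$. If $u_0-v_0\leq f$ with $0\leq f\in\L^1$, then $\|(u(t)-v(t))_+\|_1\leq\|f\|_1$ for all $t>0$. If $\|v_0\|_*<\infty$ and $u_0-v_0=f\in\L^1+\L^\infty$, then
\begin{equation}\label{sandwich}
c\,\e^{ct\Delta}f_+-C\e^{Ct\Delta}f_-\leq u(t)-v(t)\leq C\e^{Ct\Delta}f_+-c\,\e^{ct\Delta}f_-
\end{equation}
for all $t>0$, where $c,C>0$ depend only on $n$, $\lambda$, $\Lambda$ and $L\|v_0\|_*$.
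\end{itemize}
\end{theorem}

Uniqueness breaks down just outside these hypotheses.

\begin{theorem}[Non-uniqueness]\label{thm:non}
In each of the following settings there are a measurable $a$ with $|a-\Id|\leq\frac12$ and a compactly supported $u_0$ such that \eqref{QL} has two distinct moderate solutions on some interval $(0,T)$.
\begin{enumerate}[\normalfont(i)]
\item $n\geq1$, $a$ is smooth and satisfies Assumption~U, $u_0=\delta_0$, and both solutions are non-negative.
\item $n\geq2$, $a$ is uniformly continuous and satisfies Assumption~U, $u_0$ belongs to $\B^\sigma_{p,q}$ for all $\sigma<0$ and $p,q\in[1,\infty]$, and $\|D(t)\|_\infty=O((\log\log\frac1t)^4)$ as $t\to0$.
\item $n\geq2$, $\|u_0\|_*<\infty$, and for every $\alpha<1$ the functions $a(t,x,\cdot)$ are $\alpha$-H\"older continuous on $\R$, uniformly in $(t,x)$.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:examples}, the two theorems settle the whole inhomogeneous Besov scale.

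\begin{corollary}[The Besov range]
Let $n\geq2$, $\sigma\in\R$ and $p,q\in[1,\infty]$. Moderate solutions to \eqref{QL} are unique for all $a$ satisfying Assumption~U and all $u_0\in\B^\sigma_{p,q}(\R^n)$ if and only if
\[
\sigma>0,\qquad\text{or}\qquad\sigma=0\ \text{ and }\ (p,q)\neq(1,\infty).
\]
In these cases a global moderate solution exists.
\end{corollary}

We comment on earlier work and on the proofs. The classical theory of \eqref{QL} is in \cite[Ch.~V]{LSU}. On bounded domains, uniqueness by $\L^1$-methods goes back to Artola \cite{Artola} and Chipot--Rodrigues \cite{CR}; see \cite{BMR} for integrable data. Endal and Jakobsen \cite{EJ} obtained $\L^1$-estimates for bounded, non-integrable solutions of translation invariant equations by duality. Such arguments start from strong convergence of $u(t)$ to $u_0$ in $\L^1_\loc$. The fixed-point argument of \cite{AB} starts from smallness of $\sqrt t\,\nabla u$ for small times. Neither is available for general data in $\dot\B^0_{\infty,\infty}$. For \emph{linear} equations with measurable coefficients, data in $\L^p$, $\BMO$ and Besov spaces are treated in \cite{AMP,Zaton,Hou}. Section~\ref{sec:linear} is a version of that theory with pointwise bounds, and existence for \eqref{QL} follows from it by compactness.

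The main issue is uniqueness. The difference $w$ of two solutions solves a linear equation with a drift which, for data in $\dot\B^0_{\infty,\infty}$, has average size $t^{-1/2}$ and need not be square integrable up to $t=0$. We show that the fundamental solution nevertheless has Gaussian and H\"older bounds down to $t=0$, whatever the size of the drift. Away from $t=0$, these bounds are of the kind known for Kato and Nash class drifts \cite{Zhang,LS,KS}. For general admissible data, we use them to show that $\|w(t)\|_1$ is finite and that $w(t)$ oscillates at scale $\sqrt t$. If $w\neq0$, a fixed amount of its mass then cancels between the times $t$ and $2t$ for all small $t$, which is impossible. The counterexamples prevent this cancellation by keeping the positive and negative parts of $w$ apart. In (ii) and (iii) these parts are unmixed from arbitrarily fine scales, an idea familiar from Depauw's example for the transport equation \cite{Depauw}.

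For bounded data, local hypotheses on $a$ are enough.

\begin{corollary}[Bounded data]\label{cor:bounded}
Let $O\subseteq\R$ be open and let $a\colon[0,\infty)\times\R^n\times O\to\R^{n\times n}$ be measurable. Suppose that conditions {\normalfont(1)--(3)} hold on $[0,T]\times\R^n\times K$ for all finite $T$ and compact $K\subseteq O$, with constants depending on $T$ and $K$. If $u_0\in\L^\infty$ takes values in a compact interval $J\subseteq O$, then \eqref{QL} has exactly one global solution whose range is relatively compact in $O$. It takes values in $J$. For such data, the regularity and stability assertions of Theorem~\ref{thm:main} hold on every bounded time interval, and only involve the restriction of $a$ to $y\in J$.
\end{corollary}

\begin{remark}[Comparison with \cite{AB}]
Corollary~\ref{cor:bounded} removes the uniform continuity of both $a$ and $u_0$ from the existence and uniqueness statement of \cite[Thm.~1.4]{AB}, and answers the question about $\L^\infty$. Theorem~\ref{thm:main} answers the question about $\VMO$ for uniformly parabolic equations; its existence part only uses (1), (2) and continuity of $a(t,x,\cdot)$. By \eqref{sandwich}, $\|u(t)-v(t)\|_p\leq C\|u_0-v_0\|_p$ for all $p\in[1,\infty]$, uniformly in time. Moreover, $\|u(t)-v(t)\|_\infty\to0$ as $t\to\infty$ if $u_0-v_0$ is bounded and vanishes at infinity. The large-time statement of \cite{AB} corresponds to constant $v_0$.
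\end{remark}

\subsection*{Open problems}
The following cases are not decided here.
\begin{itemize}[leftmargin=*]
\item (Dimension one) For $n=1$, our theorems settle all $\sigma\geq0$ and all spaces containing $\delta_0$. What happens in the remaining spaces?
\item (Translation invariant equations) The coefficients in Theorem~\ref{thm:non} depend on $(t,x)$. Are there counterexamples with a matrix $a=a(u)$?
\item (Local hypotheses) For data in $\BMO$, how fast may the constants in Assumption~U deteriorate as $|y|\to\infty$?
\end{itemize}

\subsection*{Notation}
Constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n$, $\lambda$ and $\Lambda$. Constants called $c$ or $C$ may depend on further quantities, as indicated. Norms $\|\cdot\|_p$ and pairings $\langle\cdot,\cdot\rangle$ refer to $\R^n$, and $f_\pm\coloneqq\max(\pm f,0)$. Matrices carry the operator norm. We write $g_t$ for the kernel of $\e^{t\Delta}$, $\fint$ for an average, and $\osc_E f\coloneqq\sup_Ef-\inf_Ef$. By Fubini's theorem and the Cauchy--Schwarz inequality,
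\begin{equation}\label{CS}
\int_I\int_{\R^n}|F|\,|G|\d x\d t\leq\int_{\R^n}[F]_I\,[G]_I\d x .
\end{equation}

\section{Preliminaries on admissible data}

Write $h(t)\coloneqq\e^{t\Delta}u_0$. The semigroup law gives
\begin{equation}\label{semigroup}
D(t)\leq\sqrt{t/s}\;\e^{(t-s)\Delta}D(s),\qquad 0<s<t .
\end{equation}
We recall from \cite[\S2.6.4]{Triebel} that, for $\sigma<0$,
\begin{equation}\label{besov}
f\in\B^\sigma_{p,q}\iff t^{-\sigma/2}\|\e^{t\Delta}f\|_p\in\L^q\big((0,1),\tfrac{\mathrm dt}t\big),
\end{equation}
and from \cite[Ch.~IV]{Stein} that
\begin{equation}\label{bmo}
\|u_0\|_*+\sup_{t>0}\big\|[\nabla h]_{(0,t)}\big\|_\infty\lesssim\|u_0\|_{\BMO}.
\end{equation}

\begin{lemma}[Spaces of admissible data]\label{lem:examples}
The admissible data form a vector space. It contains $\dot\B^0_{\infty,\infty}$, $\BMO$, $\L^p$ for $1\leq p\leq\infty$, all Lipschitz functions, and $\B^\sigma_{p,q}$ if $\sigma>0$, or if $\sigma=0$ and $(p,q)\neq(1,\infty)$.
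\end{lemma}

\begin{proof}
The first claim follows from $(D_1+D_2-2M)_+\leq(D_1-M)_++(D_2-M)_+$. Condition \eqref{adm} holds if $\sup_{t\leq1}\|D(t)\|_p<\infty$ for some $p\in(1,\infty]$, since $(D-M)_+\leq M^{1-p}D^p$ for finite $p$. It also holds if $\|D(t)\|_1\to0$ as $t\to0$, because then $D$ is bounded on $[s,1]\times\R^n$ for each $s>0$ by \eqref{semigroup}.

The first criterion covers $\dot\B^0_{\infty,\infty}$, $\BMO$, Lipschitz functions and $\L^p$ for $p>1$. The second covers $\L^1$, by density of $\Cc$. If $u_0\in\B^0_{p,q}$, then $\nabla u_0\in\B^{-1}_{p,q}$. By \eqref{besov} and \eqref{semigroup}, $\|D(t)\|_p$ is bounded on $(0,1]$, and tends to $0$ with $t$ when $q<\infty$. Finally, $\B^\sigma_{p,q}\subseteq\B^0_{p,1}$ for $\sigma>0$.
\end{proof}

Let $P_t(x)\coloneqq c_nt^{-n/2}(1+|x|/\sqrt t)^{-n-1}$, normalized to have integral one. This is comparable to the Poisson kernel at height $\sqrt t$, so $P_s*P_t\approx P_{s+t}$. Let $\beta\in(0,\frac12]$ be the exponent in Nash's estimate \eqref{nash} below, which depends only on $n,\lambda,\Lambda$. We define the \emph{majorant} of $u_0$ by
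\[
\Omega(t)\coloneqq\beta\int_0^t\Big(\frac st\Big)^\beta P_t*D(s)\,\frac{\mathrm ds}s .
\]

\begin{lemma}[Properties of the majorant]\label{lem:omega}
Let $u_0$ be admissible and $0<T<\infty$.
\begin{enumerate}[\normalfont(a)]
\item We have $\|\Omega(t)\|_p\leq\sup_{s\leq t}\|D(s)\|_p$ for $p\in[1,\infty]$, and
\[
\lim_{M\to\infty}\ \sup_{0<t\leq T}\int_{\{\Omega(t)>M\}}\Omega(t,x)\d x=0 .
\]
\item If $t/4\leq t'\leq4t$, then $\Omega(t',x')\lesssim(1+|x-x'|/\sqrt t)^{n+1}\,\Omega(t,x)$. If $s\leq t$, then $P_s*\Omega(t)\lesssim\Omega(t)$. Moreover, $\Omega$ is bounded on $[s,T]\times\R^n$ for every $s>0$.
\item We have $\sqrt t\,|\nabla h|+t|\partial_th|\lesssim\Omega$, and $h$ is a moderate solution of the heat equation.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{semigroup} and Jensen's inequality, \eqref{adm} extends to $0<t\leq T$. The function $\Omega(t)$ is an average of translates of the functions $D(s)$, $s\leq t$. So (a) follows from Jensen's inequality and $\Omega\ind_{\{\Omega>M\}}\leq2(\Omega-M/2)_+$.

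In (b), the dependence on $x'$, the case $t'\leq t$ and the convolution bound follow from the corresponding properties of $P_t$. The substitution $s\mapsto4s$ and the bound $D(4s)\leq2\e^{3s\Delta}D(s)$ show that $\Omega(4t)\lesssim\Omega(t)$, which gives the case $t'\geq t$. In particular $\Omega(t,x)\lesssim\fint_{\B(x,\sqrt t)}\Omega(t)$, and boundedness follows from (a).

For $t/4<s<t/2$, we have $\nabla h(t)=g_{t-s}*\nabla h(s)$ and $\partial_th(t)=\sum_i\partial_ig_{t-s}*\partial_ih(s)$. Hence $\sqrt t\,|\nabla h(t)|+t|\partial_th(t)|\lesssim P_t*D(s)$, and averaging in $s$ gives the estimate in (c). Thus $h(T)$ is Lipschitz. By (a), $\int\Omega(t,x)\e^{-|x|}\d x$ is bounded for $t\leq T$. Integrating $\partial_th$, we find $\int|h(t,x)|\e^{-|x|}\d x=O(\log(2T/t))$.
\end{proof}

\section{Non-autonomous linear PDEs with admissible data}\label{sec:linear}

In this section and the next, $A\colon(0,\infty)\times\R^n\to\R^{n\times n}$ is measurable and satisfies conditions (1) and (2) of Assumption~U. We consider
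\begin{equation}\label{NA}\tag{NA}
\partial_tu-\Div(A\nabla u)=0,
\end{equation}
to which Definition~\ref{def:sol} applies. For a vector field $b$, put
\[
\cL_bw\coloneqq\partial_tw-\Div(A\nabla w+bw),\qquad\cL_b^*\phi\coloneqq-\partial_t\phi-\Div(A^\top\nabla\phi)+b\cdot\nabla\phi .
\]

\subsection{Classical tools}
Let $Q_r\coloneqq(t-r^2,t]\times\B(x,r)$. By the theorems of Nash and Moser \cite{Nash,Moser}, see also \cite[Ch.~III]{LSU}, a weak solution of \eqref{NA} near $\overline{Q_r}$ satisfies
\begin{equation}\label{nash}
\sup_{Q_{r/2}}|u|\lesssim\fint_{Q_r}|u|,\qquad\osc_{Q_\rho}u\lesssim(\rho/r)^{2\beta}\osc_{Q_r}u\quad(0<\rho\leq r).
\end{equation}
After time reversal, the same holds for $\cL_0^*\phi=0$.

If $b$ is bounded, then $\cL_b$ has a continuous fundamental solution $\Gamma_b(t,x,s,y)>0$, by Aronson \cite{Aronson}. It solves $\cL_b^*\phi=0$ in $(s,y)$, satisfies the Chapman--Kolmogorov identity, and $\int\Gamma_b(t,x,s,y)\d x=1$. Moreover,
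\begin{equation}\label{gauss}
c\,g_{c(t-s)}(x-y)\leq\Gamma_b(t,x,s,y)\leq Cg_{C(t-s)}(x-y).
\end{equation}
For $b=0$ the constants depend only on $n,\lambda,\Lambda$. In general they also depend on $\|b\|_\infty$ and on an upper bound for $t-s$.

We use Caccioppoli's inequality in the following form. If $\cL_b^*\phi=0$ on $I\times\R^n$, then
\begin{equation}\label{cacc}
[\nabla\phi]_I(x)\lesssim\big(1+\|[b]_I\|_\infty\big)\osc_{I\times\B(x,2\sqrt{|I|})}\phi .
\end{equation}
Indeed, call the oscillation $o$, subtract from $\phi$ one of its values in this cylinder, and test with $\phi\eta^2$ for a spatial cut-off $\eta$. This gives
\[
\iint|\nabla\phi|^2\eta^2\lesssim|I|^{n/2}o^2+o\iint|\nabla\phi|\,\eta\,(|\nabla\eta|+|b|\eta),
\]
and Young's inequality yields \eqref{cacc}. The same bound, with $b=0$, holds for solutions of \eqref{NA}.

By \eqref{nash} and \eqref{cacc}, a locally uniformly bounded sequence of weak solutions with coefficients $A_k$ has a subsequence that converges locally uniformly, with gradients converging weakly in $\L^2_\loc$. If $A_k\to A$ almost everywhere along it, the limit solves \eqref{NA}. We refer to this as \emph{compactness}.

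Finally, let $b$ be bounded and $t>0$, and let $\psi$ be bounded with compact support. The \emph{adjoint solution} with value $\psi$ at time $t$ is
\[
\phi(\tau,y)\coloneqq\int\Gamma_b(t,x,\tau,y)\psi(x)\d x,\qquad 0<\tau<t .
\]
Suppose that $w$ is continuous on $[s,t]\times\R^n$ and $\cL_bw=f+\Div G$. Suppose also that $w$, and the $\L^2((s,t)\times\B(x,1))$-norms of $\nabla w$, $f$ and $G$, are $O(\e^{|x|})$. Then
\begin{equation}\label{dual}
\langle w(t),\psi\rangle=\langle w(s),\phi(s)\rangle+\int_s^t\!\!\int(f\phi-G\cdot\nabla\phi)\d y\d\tau .
\end{equation}
This is Lions' product rule with a spatial cut-off, which can be removed by \eqref{gauss} and \eqref{cacc}. As $\psi$ is arbitrary, for $f=0$ and almost every $x$ we obtain
\begin{equation}\label{duhamel}
\Big|w(t,x)-\int\Gamma_b(t,x,s,y)w(s,y)\d y\Big|\leq\int_s^t\!\!\int|G(\tau,y)|\,|\nabla_y\Gamma_b(t,x,\tau,y)|\d y\d\tau .
\end{equation}
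Moderate solutions satisfy these growth conditions for $s>0$, by \eqref{nash} and \eqref{cacc}.

\subsection{The Cauchy problem}
The next lemma replaces strong convergence to the initial datum.

\begin{lemma}[Solutions with the same trace]\label{lem:trace}
Let $u$ and $v$ be moderate solutions of two equations of the form \eqref{NA}, with the same datum, and let $\gamma>0$. There is a constant $C$ such that $|\langle u(s)-v(s),\varphi\rangle|\leq Cs^{\gamma/2}$ for all small $s$ and all $\varphi$ satisfying
\begin{equation}\label{testclass}
|\varphi(y)|\leq\e^{-|y|},\qquad\osc_{\B(y,\sqrt s)}\varphi\leq s^\gamma\e^{-|y|}\qquad(y\in\R^n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nash} and \eqref{cacc}, $[\nabla u]_{(t/2,t)}(x)\lesssim\fint_{t/4}^t\fint_{\B(x,2\sqrt t)}|u|$, and likewise for $v$. Using \eqref{CS} and summing over $t=2^{-j}s$, we get for $0<\eps<\frac12$
\[
\int_0^s\!\!\int(|\nabla u|+|\nabla v|)\,\e^{-|y|}\d y\d t\leq C_\eps s^{1/2-\eps}.
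\]
Let $\chi$ be a mollification of $\varphi$ at scale $\sqrt s$. Then $|\varphi-\chi|\leq s^\gamma\e^{-|y|}$ and $|\nabla\chi|\lesssim s^{\gamma-1/2}\e^{-|y|}$. The first bound gives $|\langle u(s)-v(s),\varphi-\chi\rangle|\leq C_\eps s^{\gamma-\eps}$. Since the data agree, the equations give
\[
|\langle u(s)-v(s),\chi\rangle|\leq\Lambda\int_0^s\!\!\int(|\nabla u|+|\nabla v|)|\nabla\chi|\leq C_\eps s^{\gamma-\eps}.
\]
Here the first inequality holds for compactly supported test functions, and extends to $\chi$ by dominated convergence. Take $\eps\leq\gamma/2$.
\end{proof}

As in \cite[Lem.~4.6]{AB}, we solve \eqref{NA} by comparison with the heat extension.

\begin{proposition}[Well-posedness of \eqref{NA}]\label{prop:linear}
Let $u_0$ be admissible. Then \eqref{NA} has a global moderate solution $u$ with datum $u_0$, and it is unique on every interval $(0,T)$. It satisfies
\begin{equation}\label{lin1}
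|u-h|\lesssim\Omega,\qquad[\nabla u]_{(s,t)}(x)\lesssim(1-s/t)^\beta\,\Omega(t,x)\quad(t/2\leq s<t),
\end{equation}
and, for $\chi\in\Cc(\R^n)$ and $t\leq1$,
\begin{equation}\label{lin2}
|\langle u(t)-u_0,\chi\rangle|\lesssim C(\chi)\sqrt t\,\sup_{\tau\leq1}\int\Omega(\tau,x)\e^{-|x|}\d x .
\end{equation}
If $u_0$ is a function with values in a compact interval, then $u$ has values in the same interval.
\end{proposition}

\begin{proof}
\textbf{Step 1}: a kernel estimate. Fix $(t,x)$ and put $\Phi\coloneqq\Gamma_0(t,x,\cdot,\cdot)$. We claim that
\begin{equation}\label{kernel}
\int_0^t\!\!\int|\nabla h|\,|\nabla\Phi|\d y\d\tau\lesssim\Omega(t,x).
\end{equation}
First let $I=(\tau/2,\tau)$ with $\tau=2^{-j}t$, $j\geq1$. On $(0,3t/4)\times\B(y,2\sqrt t)$ we have $\Phi\lesssim P_t(x-y)$. So \eqref{nash} and \eqref{cacc} give $[\nabla\Phi]_I(y)\lesssim2^{-j\beta}P_t(x-y)$. By \eqref{semigroup}, $[\nabla h]_I\lesssim P_\tau*D(s)$ for every $s\in(\tau/8,\tau/4)$. Applying \eqref{CS} and averaging in $s$, we bound the contribution of $I$ by a multiple of
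\[
\int_{\tau/8}^{\tau/4}\Big(\frac st\Big)^\beta(P_t*D(s))(x)\,\frac{\mathrm ds}s .
\]
These terms have sum $\lesssim\Omega(t,x)$.

Next let $I=(t-2d,t-d)$ with $d=2^{-j}t$, $j\geq2$. Then $[\nabla\Phi]_I(y)\lesssim P_d(x-y)$ by \eqref{cacc}, and $[\nabla h]_I\lesssim2^{-j/2}\Omega(t)$ by Lemma~\ref{lem:omega}. The contribution of $I$ is therefore $\lesssim2^{-j/2}\Omega(t,x)$. This proves \eqref{kernel}.

\textbf{Step 2}: existence. For $s=2^{-k}$ the function $h(s)$ is Lipschitz, so
\[
u_s(t,x)\coloneqq\int\Gamma_0(t,x,s,y)h(s,y)\d y
\]
solves \eqref{NA} for $t>s$, is continuous up to $t=s$ and grows at most linearly. We have $\cL_0(u_s-h)=\Div((A-\Id)\nabla h)$. Hence \eqref{duhamel} and \eqref{kernel} give $|u_s-h|\lesssim\Omega$. By Lemma~\ref{lem:omega} and \eqref{cacc}, it follows that $[\nabla u_s]_{(\tau/2,\tau)}\lesssim\Omega(\tau)$ for $\tau\geq2s$. Testing the equation with $\chi$ and summing over dyadic $\tau$, we bound $|\langle u_s(t)-h(s),\chi\rangle|$ by the right-hand side of \eqref{lin2}.

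By compactness, a subsequence of $(u_s)$ converges to a weak solution $u$ with $|u-h|\lesssim\Omega$ and \eqref{lin2}. Thus $u$ is a moderate solution. It inherits the assertion on the range from $u_s$. The oscillation of $u$ on $[t/4,t]\times\B(x,2\sqrt t)$ is $\lesssim\Omega(t,x)$, so the gradient bound in \eqref{lin1} follows from \eqref{nash} and \eqref{cacc}.

\textbf{Step 3}: uniqueness. Let $w$ be the difference of two moderate solutions with the same datum. By \eqref{dual} with $b=0$, $\langle w(t),\psi\rangle=\langle w(s),\phi(s)\rangle$. By \eqref{gauss} and \eqref{nash}, a fixed positive multiple of $\phi(s)$ satisfies \eqref{testclass} with $\gamma=\beta$ for all $s\leq t/2$. Letting $s\to0$, Lemma~\ref{lem:trace} gives $w(t)=0$.
\end{proof}

\section{Linear PDEs with a critical drift}

The gradient bound in \eqref{lin1} leads to the following scale invariant condition.

\begin{definition}[Critical drifts]
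A measurable vector field $b$ on $(0,\infty)\times\R^n$ is \emph{$M$-critical} if $\|[b]_{(s,t)}\|_\infty\leq M(1-s/t)^\beta$ whenever $0<t/2\leq s<t$. It is \emph{critical} if this holds for some finite $M$.
\end{definition}

\begin{proposition}[Bounds up to the initial time]\label{prop:drift}
Let $b$ be bounded. The constants below depend on $n,\lambda,\Lambda$ and $M$, in {\normalfont(c)} also on $R$, and on nothing else.
\begin{enumerate}[\normalfont(a)]
\item If $b$ is $M$-critical, then \eqref{gauss} holds for all $0<s<t<\infty$.
\item If $b$ is $M$-critical, there is $\gamma>0$ such that the adjoint solution with value $\psi$ at time $t$ satisfies, for $0<s<t$, $r>0$ and $y\in\R^n$,
\[
\osc_{([s,s+r^2]\cap(0,t))\times\B(y,r)}\phi\leq C\Big(\frac{r^2}{t-s}\Big)^\gamma\|\psi\|_\infty .
\]
\item Let $t/2\leq s<t$, $R\geq1$ and $B=\B(z,R\sqrt{t-s})$. If $b\ind_{(s,t)\times2B}$ is $M$-critical, then $\Gamma_b(t,x,s,y)\geq c/|B|$ for all $x,y\in B$.
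\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell\coloneqq t-s$. We first treat intervals that are short compared with their distance to $0$. Then we combine them by the classical devices of exponential weights, chaining and Nash's oscillation argument, compare \cite{FS}.

\textbf{Step 1}: short intervals. Let $b$ be $M$-critical. We show that there is $\theta=\theta(M)\in(0,\frac12]$ such that $\ell\leq\theta t$ implies
\begin{equation}\label{short}
\begin{aligned}
\Gamma_b(t,x,s,y)&\lesssim\ell^{-n/2}\e^{-2|x-y|/\sqrt\ell}&&\text{for all }x,y,\\
\Gamma_b(t,x,s,y)&\gtrsim\ell^{-n/2}&&\text{if }|x-y|\leq\sqrt\ell .
\end{aligned}
\end{equation}
Put $\eps\coloneqq M(2\theta)^\beta$ and assume $\eps\leq1$. Every interval $I\subseteq(s,t)$ satisfies $\|[b]_I\|_\infty\leq\eps(|I|/\ell)^\beta$. Let $q_\tau(x)\coloneqq P_\tau(x)\e^{-2|x|/\sqrt\ell}$, so that $q_\tau*q_{\tau'}\lesssim q_{\tau+\tau'}$. Let $N$ be the least constant such that
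\[
\Gamma_b(t,x,s',y)\leq Nq_{t-s'}(x-y)\qquad(s\leq s'<t,\ x,y\in\R^n).
\]
It is finite by \eqref{gauss}. Apply \eqref{duhamel} to $w=\Gamma_0(\cdot,\cdot,s',y)$ and $G=-bw$, with initial times decreasing to $s'$. For almost every $x$, this gives
\[
|\Gamma_b-\Gamma_0|(t,x,s',y)\leq\int_{s'}^t\!\int|bw|(\tau,z)\,|\nabla_z\Gamma_b(t,x,\tau,z)|\d z\d\tau .
\]
Decompose $(s',t)$ dyadically towards both endpoints, into intervals $I$ whose length equals their distance to $\{s',t\}$. If $\tau_I$ is the midpoint of $I$, then \eqref{cacc} and the Gaussian bound for $\Gamma_0$ yield
\[
[\nabla\Gamma_b(t,x,\cdot,\cdot)]_I(z)\lesssim Nq_{t-\tau_I}(x-z),\qquad[bw]_I(z)\lesssim\eps(|I|/\ell)^\beta q_{\tau_I-s'}(z-y).
\]
Since $\sum_I(|I|/\ell)^\beta\lesssim1$, \eqref{CS} and continuity give
\[
|\Gamma_b-\Gamma_0|(t,x,s',y)\lesssim\eps Nq_{t-s'}(x-y)
\]
everywhere. Thus $N\lesssim1+\eps N$, and $N\lesssim1$ if $\theta$ is small. After decreasing $\theta$ further, the lower bound for $\Gamma_0$ gives the rest of \eqref{short}.

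\textbf{Step 2}: the upper bound in (a). Fix $\xi\in\R^n$ and put
\[
E(s,t)\coloneqq\sup_y\int\Gamma_b(t,x,s,y)\,\e^{\xi\cdot(x-y)}\d x .
\]
Then $E(s,t)\leq E(s,\tau)E(\tau,t)$. If $\ell\leq\theta t$ and $|\xi|^2\ell\leq1$, then \eqref{short} and $\int\Gamma_b\d x=1$ give $E(s,t)\leq1+C|\xi|\sqrt\ell$. If only $s\geq t/2$, we divide $(s,t)$ into $k=\lceil\theta^{-1}+|\xi|^2\ell\rceil$ equal parts and find
\begin{equation}\label{moment}
E(s,t)\leq\exp\big(C|\xi|\sqrt{k\ell}\big)\leq\exp\big(C|\xi|\sqrt\ell+C|\xi|^2\ell\big).
\end{equation}
There is no constant in front of the exponential, so these bounds can be multiplied over any number of scales. If $s<t/2$, cut $(s,t)$ at the points $2^{-j}t$. The lengths $\ell_j$ of the pieces satisfy $\sum_j\sqrt{\ell_j}\lesssim\sqrt t\lesssim\sqrt\ell$. Hence the last bound in \eqref{moment} holds for all $0<s<t$.

Now let $\ell'\coloneqq\min(\theta\ell,|\xi|^{-2})$. Use \eqref{short} on $(t-\ell',t)$ and \eqref{moment} on $(s,t-\ell')$ to get
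\[
\Gamma_b(t,x,s,y)\,\e^{\xi\cdot(x-y)}\lesssim(\ell')^{-n/2}E(s,t-\ell')\leq C\ell^{-n/2}\e^{C|\xi|^2\ell}.
\]
The choice $\xi=(x-y)/(2C\ell)$ gives the upper bound.

\textbf{Step 3}: proof of (c). Put $\tilde b\coloneqq b\ind_{(s,t)\times2B}$. Divide $(s,t)$ into $k\geq\max(\theta^{-1},36R^2)$ equal parts, and let $(s',t')$ be one of them. Take $0\leq\psi\in\Cc(B)$ with integral one. Let $\phi$ and $\tilde\phi$ be the adjoint solutions for $b$ and $\tilde b$ with value $\psi$ at time $t'$. They solve the same equation in $(s',t')\times2B$. On the lateral boundary, \eqref{short} gives $\tilde\phi-\phi\leq\tilde\phi\lesssim\ell^{-n/2}$. By the maximum principle, $\tilde\phi-\phi\lesssim\ell^{-n/2}$ in the whole cylinder. Letting $\psi$ concentrate at a point, we obtain
\[
\Gamma_b(t',x,s',y)\geq c(\ell/k)^{-n/2}-C\ell^{-n/2}\geq\tfrac c2(\ell/k)^{-n/2}
\]
for $x,y\in B$ with $|x-y|\leq\sqrt{\ell/k}$, provided that $k=k(M,R)$ is large enough.

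For arbitrary $x,y\in B$, divide the segment between them into $k$ equal parts. Each has length at most $\frac13\sqrt{\ell/k}$. In the Chapman--Kolmogorov identity, restrict the intermediate variables to the intersections of $B$ with the balls of radius $\frac13\sqrt{\ell/k}$ around the division points. These sets have measure $\gtrsim(\ell/k)^{n/2}$, and (c) follows.

\textbf{Step 4}: the lower bound in (a). Let $|x-y|\leq\sqrt\ell$. If $s\geq t/2$, then (c) gives $\Gamma_b(t,x,s,y)\geq c\ell^{-n/2}$. If $s<t/2$, Step~2 provides $R=R(M)\geq2$ such that $\Gamma_b(t/2,\cdot,s,y)$ has mass at least $\frac12$ in $\B(y,R\sqrt{t/2})$. This ball contains $x$, so (c) on $(t/2,t)$ gives the same bound. For general $x,y$, chaining as in Step~3 with $k=\lceil1+9|x-y|^2/\ell\rceil$ steps yields $\Gamma_b(t,x,s,y)\geq c^k\ell^{-n/2}$. This is the lower bound.

\textbf{Step 5}: proof of (b). Assume $\|\psi\|_\infty\leq\frac12$. For $\vartheta\in(0,\frac12]$ and $k\in\mathbb Z$, let $o_k\leq1$ be the oscillation of $\phi$ on the cylinder $\mathcal C_k$ in (b) of radius $r_k\coloneqq\vartheta^k\sqrt\ell$. Let $k\geq0$. At each point of $\mathcal C_{k+1}$, the value of $\phi$ is the integral of $\phi(s+2r_{k+1}^2,\cdot)$ against a probability measure. By (a), all these measures dominate one fixed measure of mass $c_0=c_0(M)>0$. They also give mass at most $C\vartheta^i$ to the complement of $\B(y,r_{k+1-i})$ for $i\geq1$. Subtracting from $\phi$ the midpoint of its range on $\mathcal C_k$, we deduce
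\[
o_{k+1}\leq(1-c_0)\,o_k+C\sum_{i\geq1}\vartheta^io_{k-i}.
\]
Put $\varrho\coloneqq1-c_0/2$ and choose $\vartheta$ with $C\sum_{i\geq1}(\vartheta/\varrho)^i\leq c_0/2$. The bound $o_k\leq\varrho^k$ is trivial for $k\leq0$ and follows for $k>0$ by induction. This gives (b).
\end{proof}

Unbounded drifts are handled by truncation.

\begin{lemma}[Duality]\label{lem:dual}
Let $b$ be critical, put $b_k\coloneqq b\ind_{\{|b|\leq k\}}$, and let $\phi_k$ be the adjoint solution for $b_k$ with value $\psi$ at time $t$.
\begin{enumerate}[\normalfont(a)]
\item If $0<s<t$ and $\cL_bw=\Div G$, with $w$ and $G$ as in \eqref{dual}, then
\[
\langle w(t),\psi\rangle=\lim_{k\to\infty}\Big(\langle w(s),\phi_k(s)\rangle-\int_s^t\!\!\int G\cdot\nabla\phi_k\Big).
\]
\item If $u,v$ are as in Lemma~\ref{lem:trace}, then $\sup_k|\langle u(s)-v(s),\phi_k(s)\rangle|\to0$ as $s\to0$.
\end{enumerate}
\end{lemma}

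\begin{proof}
By Proposition~\ref{prop:drift}(a), $|\phi_k(\tau,y)|\leq C\e^{-c|y|^2}$ uniformly in $k$ and $\tau\in(0,t)$. For (a), apply \eqref{dual} to $\cL_{b_k}w=\Div(G+(b-b_k)w)$, and cut $(s,t)$ at the points $2^{-j}t$. On each of the finitely many pieces $I$, \eqref{cacc} gives $[\nabla\phi_k]_I(y)\leq C\e^{-c|y|^2}$. The functions $[(b-b_k)w]_I$ tend to zero pointwise and are dominated by $C\e^{|y|}$. By \eqref{CS}, the additional term disappears in the limit.

For (b), take the geometric mean of the Gaussian bound and Proposition~\ref{prop:drift}(b). It shows that a fixed positive multiple of $\phi_k(s)$ satisfies \eqref{testclass} with exponent $\gamma/2$, for all $k$ and all $s\leq t/2$. Now use Lemma~\ref{lem:trace}.
\end{proof}

\section{The quasilinear problem}

We now prove Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}. Until the last subsection, $a$ satisfies Assumption~U and $u_0$ is admissible.

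\subsection{A priori properties}
A moderate solution $u$ to \eqref{QL} on $(0,T)$ solves \eqref{NA} with $A=a(t,x,u)$, which we extend by $\Id$ for $t\geq T$. So $u$ is the restriction of the solution in Proposition~\ref{prop:linear}, and it satisfies \eqref{lin1} and \eqref{lin2}.

Let $v$ be a second solution, possibly with a different datum, and let $w\coloneqq u-v$. Put
\begin{equation}\label{defb}
b\coloneqq\frac{a(t,x,u)-a(t,x,v)}{u-v}\,\nabla v
\end{equation}
where $t<T$ and $w\neq0$, and $b\coloneqq0$ elsewhere. With $A$ as above,
\begin{equation}\label{linearized}
\cL_bw=0,\qquad|b|\leq L|\nabla v|,\qquad|bw|\leq2\Lambda|\nabla v| .
\end{equation}

\subsection{Existence}

\begin{proposition}[Global existence]\label{prop:ex}
Problem \eqref{QL} has a global moderate solution.
\end{proposition}

\begin{proof}
Let $X$ be the Fr\'echet space of continuous functions on $(0,\infty)\times\R^n$. For $v\in X$, let $\Theta(v)$ be the moderate solution of \eqref{NA} with $A=a(t,x,v)$ and datum $u_0$. The bounds \eqref{lin1} and \eqref{lin2} do not depend on $v$. Hence $\Theta(X)$ is relatively compact in $X$. If $v_k\to v$ in $X$, then $a(t,x,v_k)\to a(t,x,v)$ pointwise. By compactness and the same bounds, every limit point of $(\Theta(v_k))$ is a moderate solution of the problem defining $\Theta(v)$, and so equals $\Theta(v)$. Thus $\Theta$ is continuous. The Schauder--Tychonoff theorem gives a fixed point in the closed convex hull of $\Theta(X)$.
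\end{proof}

\subsection{Uniqueness}

\begin{proposition}[Uniqueness]\label{prop:un}
Two moderate solutions $u,v$ to \eqref{QL} on $(0,T)$ with the same admissible datum coincide.
\end{proposition}

\begin{proof}
We may assume $T<\infty$. Both solutions satisfy \eqref{lin1} with the same $h$ and $\Omega$. In particular, $w=u-v$ satisfies $|w|\lesssim\Omega$.

\textbf{Step 1}: the difference is integrable and oscillates. We show that
\begin{equation}\label{oscillates}
m(t)\coloneqq\|w(t)\|_1\leq C,\qquad\int_{\R^n}\Big|\fint_{\B(z,R\sqrt t)}w(t)\Big|\d z\leq CR^{-1/2},
\end{equation}
with $C$ independent of $t\in(0,T)$ and $R\geq1$. By Lemma~\ref{lem:omega}, we can fix $M$ such that $\int_{\{\Omega(t)>M\}}\Omega(t)\leq1$ for $t\leq T$. We can also fix $C_0$ such that $\Omega$ varies at most by the factor $C_0$ on each box $[t/2,t]\times\B(x,\sqrt t)$. Put
\[
b'\coloneqq b\ind_{\{\Omega\leq C_0M\}},\qquad G\coloneqq(b-b')w,\qquad\text{so that}\qquad\cL_{b'}w=\Div G .
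\]
If such a box meets $\{\Omega\leq C_0M\}$, then $\Omega(t,x)\leq C_0^2M$. So $b'$ is critical, by \eqref{linearized} and \eqref{lin1}. If the box meets $\{\Omega>C_0M\}$, then $\Omega(t,x)>M$. So the last bound in \eqref{linearized} gives
\[
\big\|[G]_{(t/2,t)}\big\|_1\lesssim\int_{\{\Omega(t)>M\}}\Omega(t)\leq1,\qquad 0<t<T .
\]
Apply Lemma~\ref{lem:dual}(a) with the drift $b'$, and let $s\to0$ using part (b). With $I_j\coloneqq(2^{-j-1}t,2^{-j}t)$, \eqref{CS} yields
\[
|\langle w(t),\psi\rangle|\lesssim\sum_{j\geq0}\ \sup_k\big\|[\nabla\phi_k]_{I_j}\big\|_\infty .
\]
By \eqref{cacc} and Proposition~\ref{prop:drift}(b), the $j$-th term is at most $C2^{-j\gamma}\|\psi\|_\infty$. This proves the first bound in \eqref{oscillates}.

If $\psi$ is Lipschitz, then $|\phi_k(\tau,y)-\psi(y)|\leq C\sqrt t\,\|\nabla\psi\|_\infty$ by Proposition~\ref{prop:drift}(a). So the $j$-th term is also at most $C\sqrt t\,\|\nabla\psi\|_\infty$. Taking geometric means and summing, we get
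\[
|\langle w(t),\psi\rangle|\leq C\big(\sqrt t\,\|\psi\|_\infty\|\nabla\psi\|_\infty\big)^{1/2}.
\]
Choose $\psi(x)=\fint_{\B(x,R\sqrt t)}\psi_0$, where $|\psi_0|\leq1$ and $\psi_0$ has compact support. Then $\|\nabla\psi\|_\infty\leq n/(R\sqrt t)$, and the supremum over $\psi_0$ gives the second bound in \eqref{oscillates}.

\textbf{Step 2}: the mass is non-increasing. Let $0<s<t<T$. As $\Omega$ is bounded on $[s,2T]\times\R^n$, the full drift $b\ind_{(s,T)\times\R^n}$ is critical, with a constant depending on $s$. Let $b_k$ be its truncations, and put
\[
w_k(t,x)\coloneqq\int\Gamma_{b_k}(t,x,s,y)w(s,y)\d y .
\]
Lemma~\ref{lem:dual}(a) says that $\langle w_k(t),\psi\rangle\to\langle w(t),\psi\rangle$. Hence
\begin{equation}\label{monotone}
m(t)\leq\liminf_{k\to\infty}\|w_k(t)\|_1\leq m(s).
\end{equation}
By Step~1, $m_0\coloneqq\lim_{s\to0}m(s)=\sup m$ is finite. It remains to show that $m_0=0$.

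\textbf{Step 3}: cancellation of mass. Fix $R,N\geq1$ and let $t=2s<T$. Write $B_z\coloneqq\B(z,R\sqrt s)$ and $E\coloneqq\{z:\Omega(s,z)\leq N\}$. For $z\in E$, the field $b_k\ind_{(s,2s)\times2B_z}$ is $M'$-critical with $M'\lesssim LR^{n+1}N$, by \eqref{lin1} and Lemma~\ref{lem:omega}(b). Consider the kernel
\[
K(x,y)\coloneqq|B_0|^{-2}\int_E\ind_{B_z}(x)\ind_{B_z}(y)\d z\leq|B_0|^{-1}.
\]
It vanishes unless $x,y\in B_z$ for some $z\in E$. So Proposition~\ref{prop:drift}(c) gives $\Gamma_{b_k}(2s,x,s,y)\geq cK(x,y)$, where $c>0$ depends on $R$ and $N$, but not on $s$ or $k$. Writing $\Gamma_{b_k}=(\Gamma_{b_k}-cK)+cK$, we find
\begin{align*}
\|w_k(2s)\|_1&\leq\iint(\Gamma_{b_k}-cK)\,|w(s,y)|\d y\d x+c\int\Big|\int K(x,y)w(s,y)\d y\Big|\d x\\
&\leq m(s)-c\int_E\fint_{B_z}|w(s)|\d z+c\int_E\Big|\fint_{B_z}w(s)\Big|\d z .
\end{align*}
The function $z\mapsto\fint_{B_z}|w(s)|$ has integral $m(s)$, and it is $\lesssim R^{n+1}\Omega(s,z)$ by Lemma~\ref{lem:omega}(b). Together with \eqref{monotone} and \eqref{oscillates}, this gives
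\[
m(s)\leq\frac{m(s)-m(2s)}c+CR^{n+1}\sup_{\tau\leq T}\int_{\{\Omega(\tau)>N\}}\Omega(\tau)+CR^{-1/2},
\]
where $C$ is independent of $s$, $R$ and $N$. Let first $s\to0$, then $N\to\infty$ using Lemma~\ref{lem:omega}(a), and finally $R\to\infty$. The three terms on the right vanish in turn, so $m_0=0$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are Propositions~\ref{prop:ex} and~\ref{prop:un}.

\textbf{Step 1}: regularity. Estimate \eqref{reg} follows from \eqref{lin1} and Lemma~\ref{lem:omega}(a). Let $u_0\in\BMO$. The function $z\coloneqq u-h$ satisfies $|z|\lesssim\|u_0\|_*$ and $\cL_0z=\Div((A-\Id)\nabla h)$. Test this equation on $(s,t)$ with $z\eta^2$, where $\eta$ is a cut-off between $\B(x,\sqrt t)$ and $\B(x,2\sqrt t)$. Letting $s\to0$, we obtain
\[
[\nabla z]_{(0,t)}(x)\lesssim\|u_0\|_*+[\nabla h]_{(0,4t)}(x).
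\]
Now \eqref{carleson} follows from \eqref{bmo}.

For \eqref{Zq}, fix $t<T$ and $x$, and put $\tilde u(s,y)\coloneqq u(ts,x+\sqrt t\,y)-u(t,x)$. By \eqref{lin1} and Lemma~\ref{lem:omega}, $|\tilde u|\lesssim\|u_0\|_*$ on $(\frac18,1]\times\B(0,3)$. By \eqref{nash}, $\tilde u$ is H\"older continuous on $(\frac14,1]\times\B(0,2)$, uniformly in $(t,x)$. On this cylinder the rescaled coefficient $A$ therefore has a modulus of continuity independent of $(t,x)$. The interior gradient estimate for uniformly continuous coefficients bounds the $\L^q$-norm of $\nabla\tilde u$ on $(\frac12,1)\times\B(0,1)$ by a multiple of the supremum of $|\tilde u|$ on $(\frac14,1)\times\B(0,2)$; see the proof of \cite[Prop.~3.4(f)]{AB}. This is \eqref{Zq}.

\textbf{Step 2}: the pointwise stability estimate. Suppose that the drift \eqref{defb}, set to zero after time $t$, is critical. Apply Lemma~\ref{lem:dual}(a) to $w=u-v$, and apply part (b) to the pairs $(u,\e^{t\Delta}u_0)$ and $(v,\e^{t\Delta}v_0)$. We obtain
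\begin{equation}\label{represent}
\langle u(t)-v(t),\psi\rangle=\lim_{s\to0}\ \limsup_{k\to\infty}\ \langle\e^{s\Delta}(u_0-v_0),\phi_k(s)\rangle .
\end{equation}
If $\|v_0\|_*<\infty$, then the drift is $M$-critical with $M\lesssim L\|v_0\|_*$, by \eqref{lin1}. For $\psi\geq0$, Proposition~\ref{prop:drift}(a) gives $c\,\e^{c(t-s)\Delta}\psi\leq\phi_k(s)\leq C\e^{C(t-s)\Delta}\psi$. Inserting this and $u_0-v_0=f_+-f_-$ into \eqref{represent} proves \eqref{sandwich}.

\textbf{Step 3}: the $\L^1$-estimate. If $v_0$ is Lipschitz, its majorant is bounded on bounded time intervals, so \eqref{represent} applies. For $0\leq\psi\leq1$ we have $0\leq\phi_k\leq1$. Hence $\|(u(t)-v(t))_+\|_1\leq\|f\|_1$.

In general, apply this to $\e^{\eps\Delta}f$ and to the solutions $u^\eps,v^\eps$ with the Lipschitz data $\e^{\eps\Delta}u_0$, $\e^{\eps\Delta}v_0$. The majorant of $\e^{\eps\Delta}u_0$ at time $t$ is at most $\e^{\eps\Delta}\Omega(t)$. So \eqref{lin2} holds for $u^\eps$ uniformly in $\eps\leq1$, and $|u^\eps(t)-h(t+\eps)|\lesssim\Omega(t)$ for $\eps\leq t$ by Lemma~\ref{lem:omega}(b). By compactness, $(u^\eps)$ has limit points as $\eps\to0$, and each is a moderate solution with datum $u_0$. By uniqueness, $u^\eps\to u$ locally uniformly. Likewise $v^\eps\to v$, and Fatou's lemma completes the proof.
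\end{proof}

\subsection{Bounded data}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Fix $T<\infty$ and let $\pi\colon\R\to J$ be the nearest point projection. Define $a_T(t,x,y)\coloneqq a(t,x,\pi(y))$ for $t\leq T$, and $a_T\coloneqq\Id$ for $t>T$. Then $a_T$ satisfies Assumption~U. The corresponding solution has values in $J$ by Proposition~\ref{prop:linear}, so it solves the original problem on $(0,T)$. Conversely, a solution whose range is relatively compact in $O$ is a moderate solution of a uniformly parabolic linear equation on $(0,T)$. By Proposition~\ref{prop:linear} it has values in $J$, so it solves the problem for $a_T$. As $T$ is arbitrary, all claims follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Non-uniqueness}

In all three parts of Theorem~\ref{thm:non}, one solution will be a caloric function. The other will be close to the sum of this function and two clouds of mass, which have opposite signs, emerge from the same measure and never touch. Put
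\[
(\mm(t),H(t))\coloneqq\begin{cases}(t^{-n/2},\,t^{-n/2})&\text{in case (i)},\\(1,\,(\log\log\frac1t)^4)&\text{in case (ii)},\\(1,\,1)&\text{in case (iii)}.\end{cases}
\]
In this section, implicit constants depend only on $n$.

\subsection{Two clouds and a caloric function}

\begin{lemma}[Building blocks]\label{lem:blocks}
In each case there is a compactly supported distribution $V_0$, with the properties required of $u_0$, whose heat extension $V$ is moderate. There are also $t_0>0$ and smooth $w,G$ on $(0,t_0]\times\R^n$ with $\partial_tw-\Delta w=\Div G$, such that the sets $S_t\coloneqq\supp w(t)$ lie in a fixed ball and the following hold.
\begin{enumerate}[\normalfont(a)]
\item $\|w(t)\|_1=2$, $|w|\lesssim\mm$, $|S_t|\lesssim1/\mm$, and $w(t)\to0$ in $\mathcal D'(\R^n)$ as $t\to0$.
\item For every $\kappa\geq1$, $\ \sqrt t\,|\nabla w|+\sqrt t\,|G|+t|\nabla G|\lesssim\kappa^4|w|+\e^{-\kappa}\mm$. In particular, $G=0$ where $w=0$.
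\item $\sqrt t\,|\nabla V|\gtrsim H$ on $S_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}: clouds. Let $\rho(\xi)\coloneqq c\exp(-1/(1-|\xi|^2))\ind_{\{|\xi|<1\}}$, with integral one. Its derivatives of order at most two are $\lesssim(1-|\xi|^2)^{-4}\rho$. Distinguishing whether or not $(1-|\xi|^2)^{-1}\leq2\kappa$, we find
\begin{equation}\label{bump}
\rho+|\nabla\rho|+|\nabla^2\rho|\lesssim\kappa^4\rho+\e^{-\kappa}\ind_{\{|\xi|<1\}},\qquad\kappa\geq1 .
\end{equation}
Let $\mu\coloneqq\delta_0$ in case (i), and let $\mu$ be Lebesgue measure on $[0,1]^n$ otherwise. Below we choose a constant $\eta>0$ and paths $X^\pm(t,z)$, smooth in $t$, with
\[
|X^\pm(t,z)-z|\lesssim\sqrt t,\qquad|\partial_tX^\pm(t,z)|\lesssim t^{-1/2},\qquad z\in\supp\mu .
\]
On each compact subinterval of $(0,t_0]$ there will be only finitely many distinct paths. With $r\coloneqq\eta\sqrt t$ and $\xi^\pm\coloneqq(x-X^\pm(t,z))/r$, put
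\begin{align*}
w^\pm&\coloneqq\int r^{-n}\rho(\xi^\pm)\d\mu(z),\\
G^\pm&\coloneqq-\int r^{-n}\big((\partial_tX^\pm+r'\xi^\pm)\rho(\xi^\pm)+r^{-1}\nabla\rho(\xi^\pm)\big)\d\mu(z).
\end{align*}
Differentiation shows that $\partial_tw^\pm-\Delta w^\pm=\Div G^\pm$. Each $w^\pm(t)$ is a probability density and tends to $\mu$ as $t\to0$. We have $r^{-n}\mu\{z:|\xi^\pm|<1\}\lesssim\mm$. Hence $w^\pm\lesssim\mm$, and \eqref{bump} gives (b) for each pair $(w^\pm,G^\pm)$. Consequently, $w\coloneqq w^+-w^-$ and $G\coloneqq G^+-G^-$ satisfy (a) and (b) as soon as $w^+(t)$ and $w^-(t)$ have disjoint supports. We have to arrange this together with (c).

\textbf{Step 2}: case (i). Take $V_0=\delta_0$, $\eta=1$ and $X^\pm=\pm2\sqrt t\,e_1$. The supports are disjoint and lie in $\{\sqrt t\leq|x|\leq3\sqrt t\}$. There, $V=g_t$ satisfies $V\approx\sqrt t\,|\nabla V|\approx t^{-n/2}$.

\textbf{Step 3}: the datum in cases (ii) and (iii). Let $\omega_k\coloneqq\log^4(k+3)$ in case (ii) and $\omega_k\coloneqq1$ in case (iii). Then $\omega_j\leq\omega_k\leq(1+k-j)^4\omega_j$ for $k\geq j$. For large $j$ we have $\omega_j\approx H(t)$ on $J_j\coloneqq[4^{-j-1},4^{-j}]$. Take $\varphi\in\Cc(\R^n)$ equal to $1$ on $[-2,3]^n$, and put
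\[
F(t,\xi)\coloneqq\sum_{k\geq0}\omega_k\e^{-4^kt}\sin(2^k\xi)\quad(\xi\in\R),\qquad V_0\coloneqq\varphi\cdot\big(F(0,x_1)+F(0,x_2)\big).
\]
For $f_k\coloneqq\varphi\sin(2^kx_i)$, $t\leq1$ and $p\in[1,\infty]$, direct estimation and one integration by parts give
\[
\|\e^{t\Delta}f_k\|_p\lesssim\min\Big(1,\frac1{2^k\sqrt t}\Big),\qquad\sqrt t\,\|\nabla\e^{t\Delta}f_k\|_p\lesssim\min\Big(2^k\sqrt t,\frac1{2^k\sqrt t}\Big).
\]
Summing, we get $\|V(t)\|_p\lesssim H(t)\log\frac1t$ and $\sqrt t\,\|\nabla V(t)\|_\infty\lesssim H(t)$ for small $t$. So $V$ is moderate, and $V_0\in\B^\sigma_{p,q}$ for all $\sigma<0$ by \eqref{besov}. Since $V(t)$ is bounded for $t>0$, we also get $\|V_0\|_*<\infty$ in case (iii).

Consider the lattices $\mathbb L_j\coloneqq8\pi2^{-j}\mathbb Z$, which increase with $j$. Let $t\in J_j$ and $\xi\in\mathbb L_j$. Then $\cos(2^k\xi)=1$ for $k\geq j-2$. Keeping the term $k=j$ and estimating the terms $k<j-2$, we get
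\[
\partial_\xi F(t,\xi)\geq\big(\e^{-1}-\tfrac14\big)\omega_j2^j\geq\tfrac19\omega_j2^j .
\]
Also $|\partial_\xi^2F(t,\cdot)|\lesssim\omega_j4^j$. So we can fix $\eta\in(0,1)$ such that $\partial_\xi F(t,\cdot)\geq\frac1{10}\omega_j2^j$ within distance $3\eta\sqrt t$ of $\mathbb L_j$. The function $V-F(t,x_1)-F(t,x_2)$ is the heat extension of a tempered distribution that vanishes on $(-2,3)^n$. Its gradient therefore stays bounded on $[-1,2]^n$ as $t\to0$. Hence, for large $j$ and $i\in\{1,2\}$,
\begin{equation}\label{good}
\sqrt t\,\partial_iV(t,x)\gtrsim H(t)\quad\text{if }t\in J_j,\ x\in[-1,2]^n,\ \operatorname{dist}(x_i,\mathbb L_j)\leq3\eta\sqrt t .
\end{equation}

\textbf{Step 4}: the paths in cases (ii) and (iii). Let $\pi_j(z)\in\mathbb L_j^n$ be obtained from $z$ by rounding each coordinate down. As $t$ runs through $J_j$, let $X(t,z)$ travel from $\pi_j(z)$ to $\pi_{j-1}(z)$. During the first half of $J_j$ only the first coordinate moves, and during the second half only the other coordinates move. In each half we use a fixed smooth time profile that is constant near the endpoints. Put
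\[
X^\pm\coloneqq X\pm2\eta\sqrt t\,(e_1+e_2).
\]
These paths have the properties required in Step~1. For each $t\in J_j$ there is $i\in\{1,2\}$ such that $X_i(t,z)\in\mathbb L_j$ for all $z$; this is where $n\geq2$ is used. Therefore
\[
\supp w^\pm(t)\subseteq\big\{x:x_i\in\mathbb L_j\pm[\eta\sqrt t,3\eta\sqrt t]\big\}.
\]
The two sets on the right are disjoint, because $6\eta\sqrt t<8\pi2^{-j}$. If $t_0$ is small, the supports lie in $[-1,2]^n$, and \eqref{good} gives (c).
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:non}}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
\textbf{Step 1}: the coefficient. We may assume $\log\log(1/t_0)\geq1$, so that $\mm\leq H$. Put $v\coloneqq NV$ and $U\coloneqq v+w$. By Lemma~\ref{lem:blocks} with $\kappa=1$, we can fix the constant $N$ so large that
\[
\sqrt t\,|\nabla U|\geq H\quad\text{and}\quad|G|\leq\tfrac12|\nabla U|\qquad\text{on }S_t .
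\]
In case (i) we also require $v\geq2|w|+t^{-n/2}$ on $S_t$.

Let $T\coloneqq t_0/2$. Choose smooth functions $\zeta,\chi,\chi_0$ with values in $[0,1]$ as follows: $\zeta$ is supported in $(0,2)$ and $\zeta(1)=1$; $\chi$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$; $\chi_0$ equals $1$ on $[0,T]$ and vanishes on $[3T/2,\infty)$. In case (iii), let $\tilde G\coloneqq G$. In cases (i) and (ii), let
\[
\kappa(t)\coloneqq2\log\log\tfrac1t,\qquad\delta\coloneqq\e^{-\kappa}\mm,\qquad\tilde G\coloneqq\chi(w/\delta)\,G .
\]
Where $0<t<t_0$ and $w\neq0$, define
\[
a(t,x,y)\,\xi\coloneqq\xi+\chi_0(t)\,\zeta\Big(\frac{y-v}w\Big)\frac{\nabla U\cdot\xi}{|\nabla U|^2}\,\tilde G,\qquad\xi\in\R^n,
\]
and put $a\coloneqq\Id$ elsewhere. Then $|a-\Id|\leq\frac12$, and where $w\neq0$ we have
\begin{equation}\label{modulus}
|a(t,x,y)-a(t,x,y')|\lesssim\frac{\sqrt t\,|\tilde G|}H\min\Big(1,\frac{|y-y'|}{|w|}\Big).
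\end{equation}
Since $a(t,x,v)=\Id$, the function $v$ is a moderate solution to \eqref{QL} with datum $NV_0$. For $t\leq T$ we have $a(t,x,U)\nabla U=\nabla U+\tilde G$, and hence
\begin{equation}\label{approx}
\partial_tU-\Div(a(t,x,U)\nabla U)=f\coloneqq\Div(G-\tilde G).
\end{equation}

\textbf{Step 2}: case (iii). Here $f=0$, so $U\neq v$ is a second moderate solution with the same datum. Lemma~\ref{lem:blocks}(b) with $\kappa=\log(\e+1/|w|)$ gives $\sqrt t\,|G|\leq C_\alpha|w|^\alpha$ for every $\alpha<1$. By \eqref{modulus}, $a$ is uniformly $\alpha$-H\"older continuous in $y$.

\textbf{Step 3}: regularity of $a$ in cases (i) and (ii). Where $\tilde G\neq0$ we have $|w|\geq\delta$. So $a$ is smooth for $t>0$, and Lemma~\ref{lem:blocks}(b) gives $\sqrt t\,|\tilde G|\lesssim\kappa^4|w|\lesssim H|w|$. By \eqref{modulus}, Assumption~U holds. In case (i), $a(t,x,y)=\Id$ unless $y\geq t^{-n/2}$, so $a$ is smooth up to $t=0$. In case (ii), $|a-\Id|\lesssim1/H(t)\to0$ as $t\to0$, and $a-\Id$ has compact support in $\{t\geq s\}$ for each $s>0$. So $a$ is uniformly continuous.

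\textbf{Step 4}: a second solution in cases (i) and (ii). The error $f(t)$ is supported in $S_t\cap\{|w|\leq2\delta\}$. There, Lemma~\ref{lem:blocks}(b) gives
\[
|f|\lesssim|\nabla G|+\delta^{-1}|G|\,|\nabla w|\lesssim\kappa^8\delta/t .
\]
Since $|S_t|\lesssim1/\mm$, it follows that
\[
\eps(t)\coloneqq\int_0^t\|f(\tau)\|_1\d\tau\lesssim\int_0^t\frac{(\log\log\frac1\tau)^8}{\tau\log^2\frac1\tau}\d\tau\longrightarrow0\qquad\text{as }t\to0 .
\]
For $0<s<T$, let $u_s$ be the solution from Theorem~\ref{thm:main} that starts at time $s$ from the bounded Lipschitz function $U(s)$. It is continuous up to time $s$ by \eqref{reg}. By Proposition~\ref{prop:linear} it is bounded, and it is non-negative in case (i). Linearizing as in \eqref{defb} and using \eqref{approx}, we get $\cL_b(u_s-U)=-f$, where $|b|\leq L|\nabla U|$ is bounded on $(s,T)\times\R^n$. Since adjoint solutions satisfy $|\phi|\leq\|\psi\|_\infty$, \eqref{dual} gives
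\[
\|u_s(t)-U(t)\|_1\leq\eps(t),\qquad s<t<T .
\]
By \eqref{nash}, the $u_s$ are locally uniformly bounded on $(0,T)\times\R^n$ as $s\to0$. By compactness, a subsequence converges to a weak solution $u$ of the quasilinear equation with $\|u(t)-v(t)-w(t)\|_1\leq\eps(t)$. By Lemma~\ref{lem:blocks}(a), $u$ is a moderate solution with datum $NV_0$, and $\|u(t)-v(t)\|_1\to2$ as $t\to0$. Thus $u\neq v$.

Finally, in case (i) we obtain the datum $\delta_0$ by dividing both solutions by $N$ and replacing $a(t,x,y)$ by $a(t,x,Ny)$.
\end{proof}

\end{document}
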